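\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lemma}[tm]{Lemma}
\newtheorem{prop}[tm]{Proposition}
\newtheorem{cor}[tm]{Corollary}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\tp}{totally positive}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{abstract}
We determine the optimal frame bounds of the Gabor family
$\{e^{2\pi i\beta lt}g(t-\alpha k):k,l\in\bZ\}$ up to absolute constants,
simultaneously for all totally positive functions $g\in L^1(\bR)$ and all
$\alpha,\beta>0$ with $\alpha\beta<1$.
\end{abstract}

\title[Uniform Estimates for Gabor Frame Bounds]{Totally Positive Functions and Uniform Estimates for Gabor Frame Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
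\maketitle

\section{Introduction}

The idea of expanding a signal into the time-frequency shifts of a single
function goes back to von Neumann and Gabor. It raises two questions: for
which lattices is the expansion stable, and how stable is it? For \tp\
windows and rectangular lattices the first question has recently been
settled. This paper answers the second.

For $g\in L^2(\bR)$ and $\alpha,\beta>0$ let $\cG(g,\alpha,\beta)$ consist
of the functions $g_{k,l}(t)=e^{2\pi i\beta lt}g(t-\alpha k)$, $k,l\in\bZ$.
We write $A$ and $B$ for the optimal constants in
$$
A\|f\|_2^2\le\sum_{k,l\in\bZ}|\langle f,g_{k,l}\rangle|^2\le B\|f\|_2^2,
\qquad f\in L^2(\bR).
$$
The family is a frame if $A>0$ and $B<\infty$, and $B/A$ is then its
condition number.

A matrix is \tp\ if all its minors are non-negative. A non-zero function
$g\in L^1(\bR)$ is \tp\ if $(g(x_j-y_k))_{j,k}$ is \tp\ for all increasing
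sequences $(x_j)$, $(y_k)$. According to Schoenberg~\cite{Sch51}, these are
the functions with
\begin{equation}\label{fact}
\hat g(\xi)=\|g\|_1\,e^{-2\pi ib\xi}e^{-2\pi^2\gamma\xi^2}
\prod_{j\ge1}\frac{e^{2\pi i\nu_j\xi}}{1+2\pi i\nu_j\xi},
\end{equation}
where $b,\nu_j\in\bR$, $\gamma\ge0$ and $0<\gamma+\sum\nu_j^2<\infty$. We
allow $\nu_j=0$, order the factors so that $|\nu_1|\ge|\nu_2|\ge\cdots$,
and put
$$
\sigma^2=\gamma+\sum_{j\ge1}\nu_j^2,\qquad s^2=\sigma^2-\nu_1^2 .
$$
Then $\sigma^2$ is the variance of $g/\|g\|_1$. If $s=0$, then $g$ is a
one-sided exponential; otherwise $g$ is continuous. The qualitative theory
is summarized in the following result of de Dios Pont, Gr\"ochenig, Liehr,
Shafkulovska and Taylor.

\begin{tm}[\cite{DGLST}]\label{old}
For a continuous \tp\ function $g$, the family $\cG(g,\alpha,\beta)$ is a
frame if and only if $\alpha\beta<1$.
\end{tm}

Earlier this had been proved for the Gaussian~\cite{Lyu92,SW92}, the
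hyperbolic secant~\cite{JS02}, finite products in
\eqref{fact}~\cite{GS13,GRS18}, and by Gr\"ochenig~\cite{Gr23} for all
such $g$ and rational $\alpha\beta$. For one-sided exponentials the
condition is $\alpha\beta\le1$~\cite{Jan96}.

The proofs in \cite{Gr23,DGLST} show that certain matrices are surjective
and injective, and they do not estimate $A$. Sharp quantitative results
have been obtained for particular windows. Janssen~\cite{Jan96} computed
frame bounds at integer densities. Borichev, Gr\"ochenig and
Lyubarskii~\cite{BGL10} showed that $A$ has the order $1-\alpha\beta$ near
the critical density for the Gaussian and the hyperbolic secant. Kloos and
St\"ockler~\cite{KS14} found a lower bound of this order for the
two-sided exponential, and Hou and Zhao~\cite{HZ26} found the leading term
of the Gaussian condition number for each fixed lattice shape. For
explicit bounds under stronger density assumptions see \cite{Gag26}.

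We look for a formula that holds for all \tp\ windows and all rectangular
lattices at once, however eccentric. There are two classical upper bounds
for $A$ (see, e.g., \cite{Dau90}), namely
$$
A_t=\frac1\beta\essinf_{x}\sum_{j\in\bZ}g(x+\alpha j)^2,\qquad
A_f=\frac1\alpha\min_{\xi}\sum_{l\in\bZ}|\hat g(\xi+\beta l)|^2 .
$$
Put $A_0=\min\{A_t,A_f\}$. We need one more number, which measures the
steepness of $g$ and $\hat g$ at the scale of the lattice. Let
$m=\sup_x\inf_{[x,x+1/\beta]}g$ and $\kappa=\kappa_t+\kappa_f$, where
$$
\kappa_t=\frac1\beta\Lip\big(\log\max\{g,m/2\}\big),\qquad
\kappa_f=\frac\beta2\,\big|(\log|\hat g|)'(\beta/2)\big| .
$$
Here $\Lip$ is the Lipschitz constant, so that $\kappa=\infty$ for a
one-sided exponential. Throughout, $c,C$ and the constants implied by
$\lesssim$, $\asymp$ and $O(\cdot)$ are positive \emph{absolute}
constants. They do not depend on $g$, $\alpha$ or $\beta$.

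\begin{tm}\label{new}
For every \tp\ function $g$ and all $\alpha,\beta>0$ with $\alpha\beta<1$,
\begin{align}
A&\asymp A_0\,\min\{1,\kappa(1-\alpha\beta)\},\label{mainA}\\
B&\asymp\frac{\|g\|_2^2}{\alpha\beta}\Big(1+\frac\alpha\sigma\Big)(1+\beta\sigma).\label{mainB}
\end{align}
Moreover $\kappa\ge c$, and therefore $c(1-\alpha\beta)A_0\le A\le A_0$.
\end{tm}

The substance of the theorem is \eqref{mainA}. Since $A_0>0$, it contains
the sufficiency part of Theorem~\ref{old}, which we do not use. It says
that, away from the critical density, the two classical obstructions alone
determine the size of $A$, even when they are exponentially small. It also
shows that the critical density makes itself felt exactly in the range
$1-\alpha\beta\lesssim1/\kappa$.

The formula is easy to evaluate. With $R=\max\{1,\alpha,\beta\}$ and
$h=1-\alpha\beta$ one finds, on the entire region $\alpha\beta<1$,
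\begin{align*}
g(t)&=e^{-\pi t^2}:&\alpha\beta A&\asymp Re^{-\pi R^2/2}\min\{1,R^2h\},\\
g(t)&=1/\cosh\pi t:&\alpha\beta A&\asymp Re^{-\pi R}\min\{1,Rh\},\\
g(t)&=e^{-|t|}:&\alpha\beta A&\asymp
\frac{(1+\alpha)e^{-\alpha}}{(1+\beta)^3}\min\{1,(1+\alpha)h\}.
\end{align*}
Because the estimates are uniform, we can also optimize over the shape of
the lattice.

\begin{cor}\label{cond}
For every \tp\ function $g$ and every $0<h<1$,
$$
\inf_{\alpha\beta=1-h}\frac BA\asymp1+\frac{s}{\sigma h},
$$
and this order is attained at $\beta=1/\sigma$.
\end{cor}

Thus the single parameter $s/\sigma\in[0,1]$ governs the transition from
the Balian--Low phenomenon to its failure for the one-sided exponential.
We do not compute the absolute constants, and our method is restricted to
rectangular lattices.

Our starting point is taken from \cite{Gr23}: a \tp\ matrix should be
tested on an alternating vector, as in the work of de Boor, Friedland and
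Pinkus~\cite{BFP82}, and the Zak transform describes the outcome. We apply
this test to a weighted Gramian rather than to a submatrix of the
pre-Gramian. The Gramian is symmetric, so injectivity needs no separate
proof, and the test gives a numerical lower bound for $A$. To estimate
this bound we use the sign pattern of the error in cardinal interpolation
of $g$. Its periodic counterpart is familiar from $L^1$-approximation of
cyclic variation diminishing kernels; see Pinkus~\cite{Pin79}.

Section~2 contains the tools. Section~3 treats wide windows, for which
$\beta s$ is bounded below. Section~4 treats the remaining windows, whose
pre-Gramian can be made nearly bidiagonal, and concludes the proofs.

\section{Tools}

\subsection{Reduction.}
The statements above are invariant under translation, reflection and
positive scaling of $g$, and under the passage from $(g,\alpha,\beta)$ to
$(\beta^{-1/2}g(\cdot/\beta),\alpha\beta,1)$. From now on
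$$
\beta=1,\qquad 0<\alpha<1,\qquad h=1-\alpha,\qquad
\rho=|\hat g(\tfrac12)|,\qquad K=\kappa_f .
$$
Since $|\hat g|$ is even and decreases on $[0,\infty)$, we have
\begin{equation}\label{elem}
A_t\ge\frac{m^2}{2\alpha},\qquad
\frac{\rho^2}{\alpha}\le A_f\le\frac1\alpha\sum_{n\in\bZ}|\hat g(n+\tfrac12)|^2 .
\end{equation}
The function
$$
N(\xi)=-\xi(\log|\hat g|)'(\xi)
=4\pi^2\gamma\xi^2+\sum_j\frac{4\pi^2\nu_j^2\xi^2}{1+4\pi^2\nu_j^2\xi^2}
$$
increases for $\xi>0$, $N(\xi)/\xi^2$ is non-increasing, and
$K=N(\frac12)$. From \eqref{fact} we read off
\begin{equation}\label{rhoK}
\begin{gathered}
1+\pi^2\sigma^2\le\|g\|_1^2/\rho^2\le e^{\pi^2\sigma^2},\\
\frac{\pi^2\sigma^2}{1+\pi^2\sigma^2}\le K\le\min\{\pi^2\sigma^2,1+\pi^2s^2\}.
\end{gathered}
\end{equation}

\subsection{The shape of a totally positive function.}
Let $e_\nu$ be the one-sided exponential with
$\hat e_\nu(\xi)=(1+2\pi i\nu\xi)^{-1}$. We use the variation diminishing
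property of a continuous \tp\ function $g$ in two forms; see
\cite[Ch.~5]{Kar68} and \cite{MSW59}.
\begin{itemize}
\item[(V1)] A real linear combination of three translates of $g$ has at
most two sign changes.
\item[(V2)] If a real periodic function or measure $f$ has at most $2n$
sign changes per period, counted cyclically, then so does $g*f$.
\end{itemize}
For bounded functions $f$, (V2) also holds for $g=e_\nu$. In fact this
case is Rolle's theorem for $e^{x/\nu}(e_\nu*f)(x)$, and the general case
follows by iterating and taking limits.

Every \tp\ function is log-concave \cite{Sch51}. By \eqref{fact} it does
not have compact support, so $m>0$. Let $\|g\|_1=1$, let
$M=\|g\|_\infty=g(x_*)$, and let $w$ be the length of the interval
$\{g\ge M/e\}$. By concavity, $|(\log g)'|\ge1/w$ where $0<g<M/e$. Hence
\begin{equation}\label{lc}
g(x)\le Me^{1-|x-x_*|/w},\qquad w\asymp1/M\asymp\sigma .
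\end{equation}
Indeed, the first inequality gives $Mw\asymp1$ and $\sigma\lesssim w$, and
$\sigma\gtrsim1/M$ holds for every probability density.

Suppose that $s>0$. Separate the odd and the even indices in \eqref{fact}
and divide the Gaussian factor equally. This gives $g=g_a*g_b$ with
variances at least $\sigma^2/2$ and $s^2/2$. The total variation of $g_a$
is $2\|g_a\|_\infty$, so $g$ is Lipschitz and
\begin{equation}\label{lip}
\|g'\|_\infty\le2\|g_a\|_\infty\|g_b\|_\infty\lesssim\frac1{\sigma s}.
\end{equation}
Inequalities for derivatives are understood almost everywhere.

\begin{lemma}\label{slope}
Let $g$ be continuous and \tp. If $x<x'<x_*$ and $g(x')<M/2$, then
$g'(x)\le2g'(x')$. The mirror statement holds for $|g'|$ to the right of
$x_*$.
\end{lemma}

\begin{proof}
After convolution with a narrow Gaussian we may assume that $g$ is a
Schwartz function. Suppose that $g'(x)>2g'(x')$, and put
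$v=g'+\frac{g'(x)}Mg$. Then $v(x)\ge g'(x)=v(x_*)>v(x')$, $v(x_*)>0$, and
$v$ vanishes at infinity. So $v'$ has at least three sign changes. But
$v'$ is a pointwise limit of combinations of three translates of $g$,
contrary to (V1).
\end{proof}

\subsection{Lower bounds for the pre-Gramian.}
Let $\phi$ be bounded with exponential decay, and let
$P_\phi(x)=(\phi(x+\alpha j-k))_{j,k\in\bZ}$ be its pre-Gramian. The
optimal lower frame bound of $\cG(\phi,\alpha,1)$ is
\begin{equation}\label{preg}
A(\phi)=\essinf_x\ \inf_{\|u\|_2=1}\|P_\phi(x)u\|_2^2 ,
\end{equation}
and the upper bound is the essential supremum of $\|P_\phi(x)\|^2$
\cite{RS97}. If $\phi$ is continuous, then $P_\phi$ is norm continuous and
the essential infimum is an infimum.

We need the following form of spectral invariance \cite{SS09,Tes10}:
\emph{a matrix on $\bZ$ with exponential off-diagonal decay that is
bounded below on $\ell^1$ is also bounded below on $\ell^2$.}

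Put $\mu=\sum_k(-1)^k\delta_k$ and
$$
E_\phi(x)=(\phi*\mu)(x)=\sum_{k\in\bZ}(-1)^k\phi(x-k).
$$
This is the Zak transform of $\phi$ at frequency $\frac12$. It is
antiperiodic, $E_\phi(x+1)=-E_\phi(x)$, with Fourier series
$\sum_n\hat\phi(n+\frac12)e^{2\pi i(n+1/2)x}$.

\begin{prop}\label{alt}
Let $\phi$ be continuous with exponential decay, and assume that every
$P_\phi(x)$ is \tp. Let $\psi=WE_\phi$, where $W$ is $1$-periodic and
$0\le W\le1$. Then
$$
A(\phi)\ge\inf_{t\in\bR}\sum_{j\in\bZ}\psi(t+\alpha j)\phi(t+\alpha j).
$$
\end{prop}

\begin{proof}
We begin with a finite statement in the spirit of \cite{BFP82}. Let $Q$ be
a \tp\ matrix with $n$ columns and at least $n$ rows. Suppose that
$\|v\|_\infty\le1$, and that the entries of $Q^Tv$ alternate in sign and
have modulus at least $\lambda>0$. Then
\begin{equation}\label{l1}
\|Qy\|_1\ge\lambda\|y\|_1,\qquad y\in\bR^n .
\end{equation}
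Matrices with strictly positive minors are dense among the \tp\ ones
\cite[Ch.~2]{Pin10}, so we may assume that $Q$ is of this kind. The maximum
of $\|y\|_1$ on the polytope $\{\|Qy\|_1\le1\}$ is attained at a vertex
$y$. There $Qy$ has at least $n-1$ zero entries, for otherwise
$\|Q\cdot\|_1$ would be linear near $y$ on a two-dimensional subspace. By
Cramer's rule the entries of $y$ alternate in sign. Therefore
$\lambda\|y\|_1\le|\langle y,Q^Tv\rangle|\le\|Qy\|_1=1$, which proves
\eqref{l1}.

Let $\lambda_0$ be the infimum in the proposition; we may assume
$\lambda_0>0$. Fix $x$ and set $x_j=x+\alpha j$, $P=P_\phi(x)$ and
$S=P^T\operatorname{diag}(W(x_j))P$. Then $0\le S\le P^TP$, $S$ has
exponential off-diagonal decay, and $S$ is \tp\ by the Cauchy--Binet
formula. For $v_k=(-1)^k$ we get
$$
(-1)^l(Sv)_l=(-1)^l\sum_j\phi(x_j-l)\psi(x_j)
=\sum_j(\phi\psi)(x_j-l)\ge\lambda_0 .
$$
Apply \eqref{l1} to finitely many consecutive columns of $S$ and let the
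set of rows increase to $\bZ$. This gives $\|Sy\|_1\ge\lambda_0\|y\|_1$
for all real $y\in\ell^1$. For $0\le\lambda<\lambda_0$ the matrix
$S-\lambda I$ is thus bounded below on $\ell^1$, hence on $\ell^2$. Being
self-adjoint, it is invertible. Consequently $P^TP\ge S\ge\lambda_0I$.
\end{proof}

Sometimes diagonal dominance is enough.

\begin{lemma}\label{dom}
Let $\phi\ge0$ and let $I$ be an interval with disjoint integer translates.
Assume that $\phi(x+n)\le\theta_n\phi(x)$ for $x\in I$ and $n\ne0$, where
$\sum_{n\ne0}\theta_n\le\frac34$. Then
$$
A(\phi)\ge\frac1{16}\essinf_t\sum_{j:\,t+\alpha j\in I}\phi(t+\alpha j)^2 .
$$
\end{lemma}

\begin{proof}
Put $d_k=(|u_k|-\sum_{n\ne0}\theta_n|u_{k-n}|)_+$. Then
$\|d\|_2\ge\frac14\|u\|_2$. If $x+\alpha j\in k+I$, then
$|(P_\phi(x)u)_j|\ge\phi(x+\alpha j-k)d_k$. Square and sum.
\end{proof}

\section{Wide windows.}

In this section $\|g\|_1=1$ and $s\ge s_0$, where $s_0>0$ is an absolute
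constant that will be fixed in Section~4. Constants here may depend on
$s_0$. By \eqref{rhoK}, $K\gtrsim1$. We write $E=E_g$ and prove the
following.

\begin{prop}\label{wide}
If $s\ge s_0$, then $\kappa\asymp K$, $A_0\asymp\rho^2/\alpha$, and
$A\asymp\alpha^{-1}\rho^2\min\{1,Kh\}$.
\end{prop}

\subsection{The Zak transform.}
It is known that $E$ has exactly one zero modulo $1$ \cite{KS14,VU17}. We
need a uniform version of this fact.

\begin{lemma}\label{zak}
We have $|\hat g(\xi)|\lesssim\rho\xi^{-2}$ for $|\xi|\ge\frac12$, and
$\Lip E\lesssim\rho$. After a translation of $g$,
\begin{equation}\label{Esin}
E(0)=0,\qquad E(x)\ge c\rho\sin\pi x\quad(0\le x\le1).
\end{equation}
\end{lemma}

\begin{proof}
By a sinusoid we mean a real combination $p$ of $\cos\pi x$ and
$\sin\pi x$. We claim that
\begin{itemize}
\item[(a)] $|\hat g(\xi)|\le C\rho\xi^{-2}$ for $|\xi|\ge\frac12$;
\item[(b)] if $\|p\|_\infty<c\rho$, then $E-p$ has at most two sign changes
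in a period of length $2$;
\item[(c)] the same is true if $\|p\|_\infty>C\rho$.
\end{itemize}
Each property passes, with the same constant, from a \tp\ function $g_1$ to
its convolution with a \tp\ function $g_2$. For (a) this holds because
$|\hat g_2|$ decreases. For (b) and (c) it follows from (V2), since
convolution with $g_2$ is a bijection of the sinusoids that multiplies
amplitudes by $|\hat g_2(\frac12)|$. So it suffices to verify each property
for one convolution factor of $g$.

Observe also that (c) holds whenever $\Lip E\lesssim\rho$. In that case
$\|E\|_\infty\lesssim\rho$ by antiperiodicity. For large $C$ the zeros of
$E-p$ then lie in the two intervals per period on which
$|p|\le\frac12\|p\|_\infty$, and on each of these $E-p$ is strictly
monotone.

Let $\delta>0$ be small, and suppose first that $|\nu_2|<\delta$. From a
part of the Gaussian factor and some of the factors with $j\ge2$, form a
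factor $g_1$ with mean zero and variance
$v\in[s_0^2/2,\,s_0^2/2+\delta^2]$. Then
$$
\log\hat g_1(\xi)=-2\pi^2v\xi^2+O(\delta v|\xi|^3),\qquad
|\hat g_1(\xi)|^{-2}\ge(1+4\pi^2\delta^2\xi^2)^{s_0^2/(2\delta^2)} ,
$$
and the last expression increases as $\delta$ decreases. By dominated
convergence of the Fourier series, $E_{g_1}$ tends in $C^1$ to $E_\varphi$
as $\delta\to0$, uniformly in the choice of $g_1$. Here $\varphi$ is the
Gaussian density of variance $s_0^2/2$. The theta function $E_\varphi$ has
one zero modulo $1$, and it is simple, by Jacobi's product formula. Every
antiperiodic function close to $E_\varphi$ in $C^1$ has the same property.
We can therefore fix $\delta=\delta(s_0)$ so that $g_1$ satisfies (a)--(c).

If $|\nu_2|\ge\delta$, take $g_1=e_{\nu_1}*e_{\nu_2}$. Then
$|\hat g_1(\frac12)|\asymp|\nu_1\nu_2|^{-1}$, and (a) is clear. For
$\nu\ge\delta$ and $0<x<1$,
$$
E_{e_\nu}(x)=\frac{e^{-x/\nu}}{\nu(1+e^{-1/\nu})}\asymp\frac1\nu
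\asymp|\hat e_\nu(\tfrac12)| ,
$$
and negative $\nu$ is handled by reflection. Thus $e_{\nu_1}$ satisfies
(b). Finally $\nu_2E_{g_1}'=E_{e_{\nu_1}}-E_{g_1}$ gives
$\Lip E_{g_1}\lesssim|\nu_1\nu_2|^{-1}$, and hence (c). The claim is proved.

Now let $x<y<x+1$, and let $p$ be the sinusoid that agrees with $E$ at $x$
and $y$. We assert that
\begin{equation}\label{ampl}
c\rho\le\|p\|_\infty\le C\rho .
\end{equation}
Since $\hat g(\frac32)\ne0$, the function $E-p$ does not vanish
identically. After replacing $(x,y)$ by $(y,x+1)$ if necessary, it is
non-zero at some $z\in(x,y)$. An arbitrarily small change of $p$ gives
$E-p$ the opposite sign at both $x$ and $y$. Its signs then alternate at
$x,z,y,x+1,z+1,y+1$. In view of (b) and (c), this proves \eqref{ampl}.

The upper bound in \eqref{ampl} gives $|E(x)-E(y)|\le\pi C\rho|x-y|$.
Translate $g$ so that $E(0)=0$ and take $x=0$. The lower bound gives
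$|E(y)|\ge c\rho\sin\pi y$ for $0<y<1$. If necessary, a translation by $1$
corrects the sign.
\end{proof}

Translations by even integers preserve \eqref{Esin}. We use them to
arrange that $|\operatorname{Im}(\log\hat g)'(\frac12)|\le2\pi$. By
\eqref{fact},
$$
|(\log\hat g)''(\xi)|\le N(\xi)/\xi^2,\qquad
|(\log\hat g)'''(\xi)|\le2N(\xi)/\xi^3\qquad(\xi>0).
$$
Integrating the first bound from $\frac12$, we find
$|(\log \hat g)'|\lesssim 1+N$ on $[\frac14,\infty)$. Hence
$|\hat g^{(k)}|\lesssim(1+N)^k|\hat g|$ there for $k\le3$. On
$[\frac14,1]$ we have $K/4\le N\le4K$. For $\xi\ge1$,
$$
\log\frac\rho{|\hat g(\xi)|}\ge\int_{\xi/2}^\xi\frac{N(\eta)}\eta\,d\eta
\ge\frac38N(\xi),
$$
so that $(1+N)^3\lesssim(\rho/|\hat g|)^{1/4}$. Together with
Lemma~\ref{zak} this yields, for $0\le k\le3$,
\begin{equation}\label{der}
|\hat g^{(k)}(\xi)|\lesssim
\begin{cases}
\rho K^ke^{4K(1/2-|\xi|)},&\frac14\le|\xi|\le\frac12,\\
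\rho K^ke^{-K(|\xi|-1/2)},&\frac12\le|\xi|\le1,\\
\rho|\xi|^{-3/2},&|\xi|\ge1 .
\end{cases}
\end{equation}

The next lemma bounds the frequency derivative of the Zak transform at its
zero from below.

\begin{lemma}\label{Dlem}
The number $D=-\sum_k(-1)^kk\,g(k)$ satisfies $D\gtrsim K\rho$.
\end{lemma}

\begin{proof}
Logarithmic differentiation of \eqref{fact} and a comparison of Fourier
coefficients give
$$
(xg)*\mu=bE-\gamma E'+\sum_j\nu_j(e_{\nu_j}*E-E).
$$
The series converges uniformly because $E$ is Lipschitz, and $E$ is smooth
if $\gamma>0$. Evaluating at $0$ we obtain
$D=\gamma E'(0)-\sum_j\nu_j(e_{\nu_j}*E)(0)$. For $\nu>0$, antiperiodicity
and \eqref{Esin} imply
$$
-\nu(e_\nu*E)(0)=\frac1{1+e^{-1/\nu}}\int_0^1e^{-y/\nu}E(1-y)\,dy
\ge c\rho\,\frac{\pi\nu^2}{1+\pi^2\nu^2}.
$$
For $\nu<0$ the same holds with $|\nu|$ and $E(y)$ in the middle
expression. Since also $\gamma E'(0)\ge c\rho\pi\gamma$, we get
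$D\ge c\rho K/\pi$.
\end{proof}

\subsection{Cardinal interpolation.}
Let
$$
G(x)=\sum_{k\in\bZ}g(k)\frac{\sin\pi(x-k)}{\pi(x-k)},\qquad r=g-G .
$$
Then $\hat G=H\chi_{[-1/2,1/2]}$, where
$H(\xi)=\sum_kg(k)e^{-2\pi ik\xi}=\sum_n\hat g(\xi+n)$. Note that
$H(\pm\frac12)=E(0)=0$ and $H'(\pm\frac12)=2\pi iD$.

\begin{lemma}\label{err}
For all $x\ne0$,
\begin{equation}\label{rexp}
r(x)=\frac{D\sin\pi x}{\pi x^2}+O\Big(\frac{K^2\rho}{|x|^3}\Big).
\end{equation}
Moreover, $r(x)\sin\pi x\ge0$ for all $x\in\bR$.
\end{lemma}

\begin{proof}
The function $\hat r$ is continuous. It equals $\hat g$ outside
$[-\frac12,\frac12]$ and $-\sum_{n\ne0}\hat g(\cdot+n)$ inside. As a
distribution, $\hat r''=2\pi iD(\delta_{1/2}-\delta_{-1/2})+V$, where $V$
is integrable and, by \eqref{der}, has total variation
$$
\lesssim\int_{|\xi|\ge1/2}|\hat g'''|+\sum_n|\hat g''(n+\tfrac12)|
\lesssim K^2\rho .
$$
Fourier inversion gives \eqref{rexp}.

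Suppose that $r(z)\sin\pi z<0$. Since $D>0$, \eqref{rexp} provides a
half-integer $y>z+1$ with $r(y)\sin\pi y>0$. Let $\mathcal T_n$ be the
space of real trigonometric polynomials with period $2n$ and degree at most
$n-1$. Put $g_n=\sum_kg(\cdot-2nk)$ and
$$
G_n(x)=\sum_{k\in\bZ}g(k)\frac{\sin\pi(x-k)}{2n\tan\frac{\pi(x-k)}{2n}} .
$$
This trigonometric polynomial has degree at most $n$ and agrees with $g_n$
on $\bZ$. Its term of degree $n$ is $E(0)\cos(\pi x)/(2n)=0$, so
$G_n\in\mathcal T_n$. The kernel is bounded by $1$, so $g_n-G_n\to r$
pointwise. Fix $n$ so large that $z+2n>y+1$ and that $g_n-G_n$ has the same
signs as $r$ at $y$ and $z$.

Choose numbers $\eps_k<0$ for the integers $z<k<y$ and $\eps_k>0$ for the
integers $y<k<z+2n$, with sum zero. Because the sum vanishes, there is
$q\in\mathcal T_n$ with $q(k)=(-1)^k\eps_k$ for these $k$. If the $\eps_k$
are small, then $g_n-G_n+q$ alternates in sign on the set consisting of
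these $2n$ integers together with $y$ and $z$. It has therefore at least
$2n+2$ sign changes per period.

On the other hand, $\hat g$ has no zeros, and so
$g_n-G_n+q=g*(\sum_k\delta_{2nk}+\tilde q)$ for some
$\tilde q\in\mathcal T_n$. The measure in parentheses has at most
$(2n-2)+2$ sign changes per period. This contradicts (V2).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{wide}]
\emph{The parameters.} We first show that $m\gtrsim1/\sigma$. If $w\ge1$,
this follows from \eqref{lc}. Otherwise $\sigma\asymp1$ and $\rho\asymp1$.
Let $k_*$ be an integer adjacent to $x_*$ at which $g|_\bZ$ is largest.
Unimodality gives $g(k)\le m$ for $k\ne k_*$. By $E(0)=0$,
Lemma~\ref{Dlem} and \eqref{lc},
$$
1\lesssim D\le\sum_k|k-k_*|\,g(k)\le\sqrt m\sum_k|k-k_*|\sqrt{g(k)}
\lesssim\sqrt m ,
$$
as required. Now \eqref{lip} gives
$\kappa_t\le2\|g'\|_\infty/m\lesssim1$, so $\kappa\asymp K$. Also
$m\gtrsim\rho$ by \eqref{rhoK}. Hence \eqref{elem} and Lemma~\ref{zak}
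give $A_0\asymp\rho^2/\alpha$.

\emph{The lower estimate.} By \eqref{Esin}, Proposition~\ref{alt} applies
with $\psi(x)=c\rho\sin\pi x$. Fix $t$ and let $x_j=t+\alpha j$. The
function $G(x)\sin\pi x$ decays like $x^{-2}$. Its Fourier transform
vanishes at $0$ and outside $(-1,1)$, hence on $\alpha^{-1}\bZ$. By
Poisson's formula, $\sum_jG(x_j)\sin\pi x_j=0$. Therefore
$$
\Sigma(t):=\sum_jg(x_j)\sin\pi x_j=\sum_jr(x_j)\sin\pi x_j ,
$$
and all terms on the right are non-negative by Lemma~\ref{err}.

Let $L=C_1\max\{K,1/h\}$ with a large constant $C_1$, and keep only the
$n\asymp L/\alpha$ terms with $L\le x_j\le2L$. Since
$\sin\pi\alpha\ge2\alpha h$, these terms satisfy
$$
\sum\sin^2\pi x_j\ge\frac n2-\frac1{2\sin\pi\alpha}\ge\frac n4 .
$$
By \eqref{rexp} and Lemma~\ref{Dlem},
$$
\Sigma(t)\ge n\Big(\frac D{16\pi L^2}-\frac{CK^2\rho}{L^3}\Big)
\gtrsim\frac{K\rho}{\alpha L}\asymp\frac\rho\alpha\min\{1,Kh\}.
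$$
Thus $A\gtrsim\alpha^{-1}\rho^2\min\{1,Kh\}$.

\emph{The upper estimate.} Since $A\le A_0$, we may assume that $Kh$ is so
small that $h\le\frac12$ and $L:=\sqrt{K/h}\ge\max\{4,K\}$. Fix a Schwartz
function $\zeta$ with $\|\zeta\|_2=1$ and spectrum in $[-1,1]$. Let
$u_k=(-1)^k\zeta(k/L)$, so that $\|u\|_2^2=L$. Then
$$
\sum_ku_kg(x-k)=\zeta(x/L)E(x)+\sum_ne^{2\pi i(n+1/2)x}f_n(x),
$$
where
$$
f_n(x)=\int_{-1}^1\hat\zeta(\eta)
\big(\hat g(n+\tfrac12+\tfrac\eta L)-\hat g(n+\tfrac12)\big)
e^{2\pi i\eta x/L}\,d\eta .
$$
We sample at $x=\alpha j$. Since $|E(\alpha j)|=|E(-hj)|\lesssim\rho h|j|$,
the first term has $\ell^2$-norm $O(\rho hL^{3/2})$. The function $f_n$ has
spectrum in $[-1/L,1/L]$, so its samples have $\ell^2$-norm
$$
\alpha^{-1/2}\|f_n\|_2\lesssim L^{-1/2}\sup_{|\xi-n-1/2|\le1/L}|\hat g'(\xi)| .
$$
By \eqref{der} these norms sum to $O(K\rho L^{-1/2})$. Now \eqref{preg}
gives $A\lesssim\rho^2(h^2L^2+K^2L^{-2})=2\rho^2Kh$.
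\end{proof}

\section{Steep windows.}

When $s$ is small, $E$ passes through its zero on a very short interval,
and we replace the sine by a trapezoid. We first isolate the properties of
the window that are needed. Nothing in Sections 4.1--4.4 depends on
Section~3.

\subsection{Nearly bidiagonal pre-Gramians.}

\begin{prop}\label{bidiag}
For every $\theta\in(0,\frac1{10}]$ there is $\eps>0$ with the following
property. Let $0<\ell\le\eps$, and let $\phi$ be a log-concave Lipschitz
function with \tp\ pre-Gramians such that
\begin{itemize}
\item[(H1)] $\phi(0)=\phi(1)=1$, and $\phi\ge\frac32$ on $[\frac14,\frac34]$;
\item[(H2)] for $|y|\le2\ell$ we have $\phi'(y)\ge0\ge\phi'(1+y)$ and
$$\theta\le\ell\,\big(\phi'(y)-\phi'(1+y)\big)\le\tfrac1{10};$$
\item[(H3)] $\phi(x)+|\phi'(x)|\le\eps e^{-|x|}$ for $x\notin[-\frac14,\frac54]$.
\end{itemize}
Then:

(i) If $h\le\frac1{10}$, then $A(\phi)\gtrsim\theta^2\min\{1,h/\ell\}$.

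(ii) If $h\le\ell/4$, there are $x\in\bR$ and $u\ne0$ with $(-1)^ku_k\ge0$
such that $\|P_\phi(x)u\|_2^2\lesssim(h/\ell)\|u\|_2^2$.
\end{prop}

\begin{proof}
Put $E_h(t)=\sum_j(-1)^j\phi(t+(1-h)j)$, so that $E_0=E_\phi$. For
$|t|\le0.55$ and $0\le h\le0.1$, (H3) shows that the sum of the terms with
$j\ne0,1$ is $O(\eps)$ and has Lipschitz constant $O(\eps)$ in $(t,h)$. By
(H1) and (H2), $\pm E_0(\pm\ell)\ge\theta-C\eps>0$. Hence $E_0$ has a zero
in $(-\ell,\ell)$, and we translate $\phi$ to move this zero to the origin.

After the translation, (H2) holds for $|y|\le\ell$, and $\phi(y)$ and
$\phi(1+y)$ lie in $[0.8,1.2]$ for these $y$. By unimodality and (H1),
$\min\{\phi,\frac32\}$ is non-decreasing on $(-\infty,\frac12]$ and
non-increasing on $[\frac12,\infty)$. The estimates at our disposal are
symmetric under $x\mapsto1-x$.

Let $0\le h\le t\le\frac12$, $h\le0.1$, and $y=\min\{\ell,t-h\}$. Then
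$\phi(t)\ge\phi(y)$ and $\phi(1+t-h)\le\phi(1+y)$. Subtracting $E_0(0)=0$
we obtain
\begin{align}
E_h(t)&=\phi(t)-\phi(0)+\phi(1)-\phi(1+t-h)+O(\eps t)\notag\\
&\ge\theta\min\{1,(t-h)/\ell\}-C\eps t .\label{Eh}
\end{align}

(i) Let $\psi$ be the antiperiodic function with
$\psi(t)=\min\{1,t/\ell,(1-t)/\ell\}$ on $[0,1]$. It is odd and
non-decreasing on $[-\frac12,\frac12]$. The case $h=0$ of \eqref{Eh} and
its mirror image give $E_0\ge\frac\theta2\psi$ on $[0,1]$. By
Proposition~\ref{alt}, $A(\phi)\ge\frac\theta2\inf_t\Sigma(t)$, where
$$
\Sigma(t)=\sum_j(\psi\phi)(t+\alpha j)=\sum_j(-1)^j\psi(t-jh)\phi(t+\alpha j).
$$
Put $\omega=\min\{1,h/\ell\}$. We must show that
$\Sigma\gtrsim\theta\omega$. The function $\Sigma$ has period $\alpha$, and
the reflection of $\phi$ replaces $\Sigma(t)$ by $\Sigma(h-t)$. So it
suffices to consider $h/2\le t\le\frac12$.

If $h/2\le t\le h$, then $|\psi(t-jh)|\le(|j|+1)\omega$, and hence
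$$
\Sigma(t)=\psi(t)\phi(t)+\psi(h-t)\phi(t+\alpha)+O(\eps\omega)
\ge(0.4-C\eps)\,\omega .
$$
For $h\le t\le\frac12$ we use $|\psi(t-jh)-\psi(t)|\le2|j|\omega$ to write
$$
\Sigma(t)=\psi(t)E_h(t)+\big(\psi(t)-\psi(t-h)\big)\phi(1+t-h)+O(\eps\omega).
$$
The second term is non-negative. If $t-h\ge\ell/2$, then the first term is
at least $\theta/4-C\eps$ by \eqref{Eh}. If $t-h\le\ell/2$, then
$\psi(t)-\psi(t-h)\ge\omega/2$, so the second term is at least
$0.4\,\omega$. In this case \eqref{Eh} gives
$E_h(t)\ge-C\eps h\ge-C\eps\omega$. For small $\eps$ this proves (i).

(ii) Let $L=\sqrt{\ell/h}\ge2$, $\zeta(x)=(1-|x|)_+$ and
$u_k=(-1)^k\zeta(k/L)$. Then $\|u\|_2^2\asymp L$. For $|j|\le2L$ we have
$h|j|\le\ell$ and $|E_0(-hj)|\lesssim h|j|/\ell\lesssim1/L$. Thus
\begin{align*}
(-1)^j(P_\phi(0)u)_j&=\sum_n(-1)^n\zeta\Big(\frac{j-n}L\Big)\phi(n-hj)\\
&=\zeta(j/L)E_0(-hj)+O(1/L)=O(1/L).
\end{align*}
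For $|j|>2L$ and $|k|\le L$ we have $|\alpha j-k|\ge0.4|j|>1.6$, so (H3)
gives $(P_\phi(0)u)_j=O(e^{-0.4|j|})$. Altogether
$\|P_\phi(0)u\|_2^2\lesssim1/L\asymp(h/\ell)\|u\|_2^2$.
\end{proof}

\subsection{Small variance.}

\begin{prop}\label{narrow}
There is an absolute constant $\sigma_0\in(0,1)$ such that \eqref{mainA}
holds and $\kappa\gtrsim1$ whenever $s>0$ and $\sigma\le\sigma_0$.
\end{prop}

\begin{proof}
By \eqref{lc}, $M/m\gtrsim e^{c/\sigma}$, and $g$ is strictly monotone on
each side of $x_*$ where $0<g<M$. The interval that defines $m$ therefore
has equal values at its endpoints. We normalize $g$ so that
$g(0)=g(1)=m=1$. Then $g\ge1$ on $[0,1]$, and concavity of $\log g$ gives
$g\ge M^{1/4}$ on $[\frac14,\frac34]$. Outside $[0,1]$ we have
\begin{equation}\label{tail}
g(x)\le e^{-c\dist(x,[0,1])/\sigma}.
\end{equation}
Averaging Lemma~\ref{slope} over $x'\in[x,x+\frac18]$ shows that
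$g'(x)\le16g(x+\frac18)$ for $x<-\frac14$, and similarly for $x>\frac54$.
So (H1) and (H3) hold for any prescribed $\eps$ once $\sigma_0$ is small.

The set $\{\frac13\le g\le3\}$ consists of an interval $J=[-y_-,y_+]$
around $0$ and an interval around $1$. On each of them the values of $|g'|$
differ by a factor of at most $9$. This follows from Lemma~\ref{slope} in
one direction and from the monotonicity of $g'/g$ in the other. Let
$\Lambda$ be the supremum of $|g'|$ on the two intervals. By reflection we
may assume that it is the supremum on $J$. Then
$$
\kappa_t\asymp\Lambda\gtrsim1/\sigma,\qquad
\frac8{3\Lambda}\le|J|\le\frac{24}\Lambda ,
$$
and (H2) holds with $\ell=1/(20\Lambda)$ and $\theta=1/180$. Since
$K\lesssim1$, we have $\kappa\asymp1/\ell\asymp1/|J|$. For small $\sigma_0$,
Proposition~\ref{bidiag} applies to $g$ and $|J|\le\frac1{10}$. We also
note that log-concavity gives
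\begin{equation}\label{edge}
g(1-y)\le e^{\Lambda y}\lesssim1\qquad(0\le y\le|J|).
\end{equation}

Suppose that $h\le|J|$. Then $A_t\le\sum_jg(\alpha j)^2\lesssim1$ by
\eqref{tail} and \eqref{edge}. Since $\|g\|_1\ge1$, \eqref{elem} and
\eqref{rhoK} give $A_0\gtrsim1$. Hence $A_0\asymp1$, and \eqref{mainA}
follows from Proposition~\ref{bidiag} and $A\le A_0$.

Suppose that $h>|J|$. Then $\kappa h\gtrsim1$, and it suffices to show
that $A\gtrsim A_t$. The interval $I=[y_+,1-y_-]$ has length
$1-|J|>\alpha$. For $x\in I$, log-concavity gives
$$
\frac{g(x+1)}{g(x)}\le\frac{g(y_++1)}{g(y_+)}\le\frac13,\qquad
\frac{g(x-1)}{g(x)}\le\frac{g(-y_-)}{g(1-y_-)}\le\frac13 .
$$
For $|n|\ge2$ we have $g(x+n)\le e^{-c(|n|-1)/\sigma}g(x)$. So
Lemma~\ref{dom} applies if $\sigma_0$ is small. In the sum
$\sum_jg(t+\alpha j)^2$ the points in $I$ contribute at least $c/\alpha$.
By \eqref{tail} and \eqref{edge}, the other points contribute at most
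$C/\alpha$. The points in $I$ therefore carry a fixed proportion of the
sum, and $A\gtrsim A_t$.
\end{proof}

\subsection{One dominant exponential factor.}
The constant $\sigma_0$ is now fixed.

\begin{prop}\label{near}
There is an absolute constant $s_0>0$ such that \eqref{mainA} holds and
$\kappa\asymp1/s$ whenever $\sigma>\sigma_0$ and $0<s<s_0$.
\end{prop}

\begin{proof}
Below, $o(1)$ refers to $s\to0$, uniformly in all other parameters, and the
implied constants do not depend on $s_0$. By reflection and the smallness
of $s$, we may assume that $a=1/\nu_1$ lies in $(0,2/\sigma_0]$. Let $g_1$
be the \tp\ density of variance $s^2$ formed from the other factors, with
its maximum at $0$. Multiply $g_1$ by a constant $1+o(1)$ so that
$f(y)=e^{ay}g_1(y)$ is a probability density. By \eqref{lc},
\begin{equation}\label{fb}
f(y)\lesssim s^{-1}e^{-c|y|/s},\qquad\|f\|_\infty\asymp1/s .
\end{equation}
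Let $F$ be the distribution function of $f$. After a translation and a
scaling,
$$
g(x)=\int_{-\infty}^xe^{-a(x-y)}g_1(y)\,dy=e^{-ax}F(x).
$$

We have $g\le1+o(1)$, and $g\gtrsim1$ on $[\frac14,\frac54]$, so
$m\asymp1$. From $g'=g_1-ag$ we get $\kappa_t\lesssim1/s$. For a large
constant $C$ and small $s$ we have $g(-Cs)\le m/2\le0.6$ and
$g(Cs)\ge0.9$, whence $\kappa_t\gtrsim1/s$. By \eqref{rhoK},
$\kappa\asymp1/s$. Furthermore
$\hat g(\xi)=\hat g_1(\xi)/(a+2\pi i\xi)$, so \eqref{elem} gives
$A_0\asymp1/\alpha$. We must therefore prove that
\begin{equation}\label{goal}
A\asymp\alpha^{-1}\min\{1,h/s\}.
\end{equation}

We remove the long tail of $g$ by a difference, as in the construction of
exponential B-splines (cf.\ \cite{KS14}). Let
$$
\phi(x)=g(x)-e^{-a}g(x-1)=e^{-ax}\int_0^1f(x-y)\,dy .
$$
This function is log-concave and Lipschitz. Its pre-Gramians are \tp,
because $\phi(x-k)=e^{-ax}e^{ak}\int_k^{k+1}f(x-y)\,dy$ and $f$ is \tp.
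Put $(Uu)_k=u_k-e^{-a}u_{k-1}$. Then $P_\phi(x)=P_g(x)U$, and $U$ is
invertible on $\ell^2$ with norm at most $2$. Consequently
\begin{equation}\label{transfer}
A(g)\ge\tfrac14A(\phi).
\end{equation}
Note also that $\|Uu\|_2\ge\|u\|_2$ if $(-1)^ku_k\ge0$ for all $k$.

For $|y|\le\frac14$, \eqref{fb} gives
\begin{align*}
\phi(y)&=e^{-ay}F(y)+o(1),&\phi'(y)&=e^{-ay}f(y)+O(1),\\
\phi(1+y)&=e^{-a-ay}(1-F(y))+o(1),&\phi'(1+y)&=-e^{-a-ay}f(y)+O(1).
\end{align*}
Hence $\phi(y_0)=\phi(1+y_0)$ for some $y_0$ in this range, and
$F(y_0)=(1+e^a)^{-1}+o(1)$. This value is bounded away from $0$ and $1$.
Thus $y_0=O(s)$ and $\phi(y_0)=(1+e^a)^{-1}+o(1)\asymp1$.

We check the hypotheses of Proposition~\ref{bidiag} for
$\phi(y_0+\cdot)/\phi(y_0)$. Since $f$ is log-concave, $f/F$ is
non-increasing and $f/(1-F)$ is non-decreasing. Comparison with the
maximum point gives $f\ge\|f\|_\infty\min\{F,1-F\}$. If $\ell$ is a small
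absolute multiple of $s$, it follows that $f\asymp1/s$ on
$[y_0-2\ell,y_0+2\ell]$. So (H2) holds with an absolute $\theta$. On
$[\frac14,\frac34]$ the normalized function is at least
$$
e^{-3a/4}(1+e^a)-o(1)\ge4\cdot3^{-3/4}-o(1)>\tfrac32 ,
$$
which gives (H1). Finally, \eqref{fb} gives (H3) and $\ell\le\eps$ when
$s_0$ is small.

For $h\le\frac1{10}$ the lower estimate in \eqref{goal} now follows from
Proposition~\ref{bidiag}(i) and \eqref{transfer}. For $h>\frac1{10}$ we use
Lemma~\ref{dom} with $I=[\frac1{20},\frac{19}{20}]$. There $\phi\asymp1$,
and $\sum_{n\ne0}\sup_I\phi(\cdot+n)=o(1)$, so $A(\phi)\gtrsim1/\alpha$.
For $h\le\ell/4$ the upper estimate follows by testing $P_g$ on $Uu$, with
$u$ from Proposition~\ref{bidiag}(ii). For $h>\ell/4$ it follows from
$A\le A_0$.
\end{proof}

\subsection{The one-sided exponential.}\label{onesided}
Let $g(x)=e^{-ax}\chi_{[0,\infty)}(x)$ with $a>0$. Then \eqref{transfer}
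holds with $\phi=g\chi_{[0,1)}$, and Lemma~\ref{dom} gives
$$A\gtrsim\essinf_t\sum_j\phi(t+\alpha j)^2 .$$
If $a\le1$, the sum is at least $c/\alpha$, while $A_f\lesssim1/\alpha$ by
\eqref{elem}. If $a>1$, note that the sum consists of at least
$1/(2\alpha)$ initial terms of the geometric series
$\sum_jg(t+\alpha j)^2$, whose ratio is $e^{-2a\alpha}$. It is therefore at
least $(1-e^{-1})A_t$. In both cases $A\asymp A_0$, which is \eqref{mainA}
for $\kappa=\infty$.

\subsection{Conclusion.}

\begin{proof}[Proof of Theorem~\ref{new}]
Fix $\sigma_0$ by Proposition~\ref{narrow} and then $s_0$ by
Proposition~\ref{near}. These two propositions and Section~\ref{onesided}
prove \eqref{mainA} and $\kappa\gtrsim1$ for $s<s_0$.
Proposition~\ref{wide} does so for $s\ge s_0$.

For \eqref{mainB} let $\|g\|_1=1$. By \eqref{lc},
$M\asymp\|g\|_2^2\asymp1/\sigma$. By unimodality the row sums of $P_g(x)$
are at most $1+M$, and the column sums are at most $\alpha^{-1}+M$. Schur's
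test gives
$$B\le(1+M)(\alpha^{-1}+M)\asymp\alpha^{-1}+M\alpha^{-1}+M^2 .$$
Conversely, $B$ dominates $\alpha^{-1}|\hat g(0)|^2=\alpha^{-1}$. It also
dominates the function $\sum_jg(x+\alpha j)^2$, whose mean is
$\|g\|_2^2/\alpha$ and whose essential supremum is at least $M^2$. Hence
$B\asymp(1+M)(\alpha^{-1}+M)$, which is \eqref{mainB}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cond}]
After the reduction, the choice $\beta=1/\sigma$ becomes $\sigma=1$. Then
$B\asymp\|g\|_1^2/\alpha$. Proposition~\ref{wide}, \eqref{goal} and
Section~\ref{onesided} give
$A\gtrsim\alpha^{-1}\|g\|_1^2\min\{1,h/s\}$. Thus $B/A\lesssim1+s/h$.

For the converse we must show that $A\lesssim h\sigma B/s$ for every
$\sigma$. Since $A\le B$, we may assume $s>0$ and $h\le\frac12$. If
$s\ge s_0$, then Proposition~\ref{wide} and \eqref{rhoK} give
$A\lesssim\rho^2Kh\le h\|g\|_1^2\le hB$. In the situation of
Proposition~\ref{near} we have $A\lesssim hB/s$ and $\sigma\gtrsim1$.

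It remains to treat $\sigma\le\sigma_0$. We use the normalization and
notation of the proof of Proposition~\ref{narrow}, and we claim that
$A\lesssim h\|g'\|_\infty\|g\|_1$. For $h\le|J|$ this follows from
$A\lesssim h\Lambda$ and $\|g\|_1\ge1$. For $h>|J|$ choose $t\in[0,h]$
with $g(t)=g(t+\alpha)$. Then $A\le\sum_jg(t+\alpha j)^2\lesssim g(t)^2$ by
\eqref{tail}. Moreover $g(t)\le\|g\|_1/\alpha$ and
$g(t)\le1+h\|g'\|_\infty\lesssim h\|g'\|_\infty$, which proves the claim.
Finally, \eqref{lip} and $B\ge M^2\asymp\|g\|_1^2/\sigma^2$ give
$A\lesssim h\|g\|_1^2/(\sigma s)\lesssim h\sigma B/s$.
\end{proof}

\end{document}
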